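\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{disc}[thm]{Discussion}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ul}{\underline}

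\begin{document}

\title[DUALITY WITHOUT $F$-FINITENESS]{DUALITY FOR MODULES OVER FROBENIUS SKEW
POLYNOMIAL RINGS WITHOUT $F$-FINITENESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Sharp--Yoshino duality from $F$-finite rings to all commutative
Noetherian rings of prime characteristic $p$. Over a complete local ring $R$
whose residue field $k$ is not $F$-finite, the right $R[x,f]$-modules that are
Noetherian over $R$ turn out to be dual to the Artinian $R$-modules carrying
$[k:k^p]$ arbitrary Frobenius actions; no finite number of actions will do.
We also prove that, over a ring that is $F$-finite or semi-local, a Noetherian
module with any family of Cartier operators has only finitely many divisible
submodules. It follows that test modules exist for all Cartier algebras over
such rings, as Blickle expected in the $F$-finite case.
\end{abstract}

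\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}

The letter $R$ will stand for a commutative Noetherian ring of prime
characteristic $p$, and $f$ for its Frobenius endomorphism. The ring $R$ is
{\em $F$-finite\/} if $f$ is finite. We write $(R,\fm,k)$ when $R$ is local
with maximal ideal $\fm$ and residue field $k$, and $k(\fp)$ for the residue
field at a prime ideal $\fp$. An additive map $\xi$ between $R$-modules is
{\em $p^e$-linear\/} if $\xi(rm)=r^{p^e}\xi(m)$ for all $r$ and $m$, and
{\em $p^{-e}$-linear\/} if $\xi(r^{p^e}m)=r\xi(m)$ for all $r$ and $m$.

Given a family $X=(x_\lambda)_{\lambda\in\Lambda}$ of non-commuting
indeterminates, let $R[X,f]$ be the free left $R$-module on the words in $X$,
made into a ring by the relations
$$
x_\lambda r=r^px_\lambda\quad\text{for all }r\in R\text{ and }\lambda\in\Lambda.
$$
A left $R[X,f]$-module is thus an $R$-module with an arbitrary family of
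$p$-linear endomorphisms (`Frobenius actions') indexed by $\Lambda$. A right
$R[X,f]$-module carries instead a family of $p^{-1}$-linear endomorphisms
(`Cartier operators'). With one indeterminate we obtain the usual Frobenius
skew polynomial ring $R[x,f]$.

For an injective $R$-module $I$, put $(-)^\vee=\Hom_R(-,I)$, and call an
$R$-module $G$ {\em $I$-reflexive\/} if the evaluation map
$\omega_G:G\to G^{\vee\vee}$ is bijective. The words `$I$-reflexive',
`Noetherian' and `Artinian' will always refer to underlying $R$-modules. Our
starting point is the following result.

\begin{thm}[R. Y. Sharp and Y. Yoshino {\cite[Theorem 1.20, Corollary 1.21]{SY}}]
\label{in.1}
{\rm (See also Blickle--B\"ockle \cite[Section 5.1]{BB}.)} If $R$ is
$F$-finite, then $(-)^\vee$ induces an anti-equivalence between $I$-reflexive
left $R[x,f]$-modules and $I$-reflexive right $R[x,f]$-modules. If $R$ is also
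complete and local, then Artinian modules on either side are dual to
Noetherian modules on the other.
\end{thm}

J. Baudin \cite[Theorem 4.2.7]{Bau} and F. Ren \cite{Ren} have since obtained
derived and $\infty$-categorical dualities of this kind on schemes, and the
dualizing complexes that they require were shown to exist in \cite{BBST}. All
of this work assumes $F$-finiteness. Without that assumption, G. Lyubeznik
\cite[Section 4]{Lyu} used Matlis duality to attach an $F$-module to an
Artinian left module, but his construction does not describe right modules.
Moreover, \cite[Remark 1.5]{SY} shows that the isomorphism on which Theorem
\ref{in.1} rests can fail even over a field.

Our main aim is to remove the $F$-finiteness hypothesis. The new point is that
one Cartier operator is in general dual to a whole family of Frobenius
actions. For a field $k$ of characteristic $p$, put
$$
\rho(k)=\begin{cases}1&\text{if $[k:k^p]$ is finite,}\\
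[k:k^p]&\text{otherwise.}\end{cases}
$$
Theorem \ref{main} gives a duality for every $R$ and every $I$. It involves a
boundedness condition, called tameness, which is automatic when $R$ is
$F$-finite, and it then reduces to Theorem \ref{in.1}. Example \ref{du.9}
shows that tameness cannot simply be omitted. For Noetherian and Artinian
modules over a complete local ring no side condition is needed, and Corollary
\ref{du.8} and Theorem \ref{ap.2} give the following.

\vspace{0.1in}

\noindent{\bf Theorem.} {\it Let $(R,\fm,k)$ be complete, and let $X$ consist
of $\rho(k)$ indeterminates. Matlis duality induces anti-equivalences between
Artinian left $R[X,f]$-modules and Noetherian right $R[x,f]$-modules, and
between Noetherian left $R[X,f]$-modules and Artinian right $R[x,f]$-modules.
If $R$ is not $F$-finite and $X$ is replaced by a finite family, then there is
no anti-equivalence whatever between the first two categories.}

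\vspace{0.1in}

This leads us to study finiteness properties of families of operators. For a
single operator over an $F$-finite ring, the following is known.

\begin{thm}[M. Blickle and G. B\"ockle {\cite[Theorem 4.6, Corollary 4.20]{BB}}]
\label{in.2}
If $R$ is $F$-finite, then a Noetherian right $R[x,f]$-module has only
finitely many submodules $N$ with $Nx=N$.
\end{thm}

Blickle \cite{Bli} studied families of operators in the form of modules over
Cartier algebras. He showed that the descending chain condition on the
analogous submodules amounts to the existence of test modules. He proved that
test modules exist over $F$-finite rings in three cases: for ideals, for
principal Cartier algebras, and for rings of finite type over an $F$-finite
field. Existence over all $F$-finite rings is stated as an expectation in
\cite[Section 3]{Bli} and again by Blickle and A. St\"abler in \cite{BS}; as
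far as we know, it has remained open. We prove more in Theorem \ref{fin} and
Corollary \ref{ap.3}.

\vspace{0.1in}

\noindent{\bf Theorem.} {\it Suppose that $R$ is $F$-finite or semi-local. Let
$\cC$ be any Cartier algebra over $R$, and let $M$ be a $\cC$-module that is
finitely generated over $R$. Then $M$ has only finitely many submodules $N$
with $\cC_+N=N$, and the test module $\tau(M,\cC)$ exists.}

\vspace{0.1in}

Finally, \cite[Question 3.6]{SY} asks whether the homomorphic images of a
Noetherian right $R[x,f]$-module $M$ with $Mx=M$ have only finitely many
graded annihilators. The answer is yes for $F$-finite rings \cite{BB}.
E. Tavanfar \cite{Tav} showed that it is yes for semi-local rings, and no for
a certain localization of a polynomial ring in infinitely many variables. We
give a sharp numerical bound in the local case (Theorem \ref{bound}). We also
show that, for an algebra of finite type and positive dimension over a field
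$K$, the answer is yes exactly when $K$ is $F$-finite (Theorem \ref{ap.5}).

\section{\sc Right and left modules over an arbitrary Noetherian ring}

We use freely the structure theory of injective modules and Matlis duality,
for which see \cite[\S18]{Mat}. The symbol $G^\Lambda$ denotes a direct
product of copies of $G$, and $\Gamma_\fp(G)$ is the submodule of elements of
$G$ killed by a power of $\fp$.

\begin{ntn}\label{du.1}
For an $R$-module $T$, let $T^\flat$ be the set of $p^{-1}$-linear maps
$\phi:R\to T$, made into an $R$-module by $(a\phi)(r)=\phi(ar)$. Thus
\begin{equation}\label{flat}
(a^p\phi)(r)=a\,(\phi(r))\quad\text{for all }a,r\in R.
\end{equation}
This is the right $R$-module denoted by $\Hom_{rR}(R_f,T)$ in \cite{SY}. The
functor $(-)^\flat$ is right adjoint to restriction of scalars along $f$, and
so it preserves injectivity.
\end{ntn}

\begin{lem}\label{du.2}
Let $R=k$ be a field, and let $|\Lambda|=\rho(k)$. Then
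$k^\flat\cong k^\Lambda$ as vector spaces over $k$.
\end{lem}

\begin{proof}
Put $\kappa=[k:k^p]$ and $\delta=\dim_kk^\flat$. Composition with $f$ is a
$k^p$-linear isomorphism $k^\flat\to\Hom_{k^p}(k,k^p)$. If $\kappa$ is finite,
then $\kappa\delta=\kappa$, so that $\delta=1$.

Suppose that $\kappa$ is infinite. The Erd\H os--Kaplansky Theorem
\cite[Chapter IX]{Jac} states that $\dim_LL^\Lambda=|L|^{|\Lambda|}$ for every
field $L$ and infinite set $\Lambda$. Applied to $k^p$, it gives
$\kappa\delta=|k|^\kappa>\kappa$, whence $\delta=|k|^\kappa$. Applied to $k$,
it gives $\dim_kk^\Lambda=|k|^\kappa$.
\end{proof}

The next lemma takes the place of \cite[Lemma 3.6]{Yos} and
\cite[Lemma 1.4]{SY}.

\begin{lem}\label{du.3}
Let $\fp$ be a prime ideal of $R$, let $E=E_R(R/\fp)$, and let
$|\Lambda|=\rho(k(\fp))$. Then
$\Gamma_\fp(E^\Lambda)\cong\Gamma_\fp(E^\flat)$ as $R$-modules.
\end{lem}

\begin{proof}
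Both $E^\Lambda$ and $E^\flat$ are injective. Each $s\in R\setminus\fp$ acts
bijectively on both; for $E^\flat$, note that $s^p$ does so by (\ref{flat}).
For an injective module $J$ with this property, $\Gamma_\fp(J)$ is a direct
sum of $\dim_{k(\fp)}(0:_J\fp)$ copies of $E$.

Now $(0:_{E^\Lambda}\fp)\cong k(\fp)^\Lambda$. On the other hand,
$(0:_{E^\flat}\fp)$ consists of the $\phi$ with $\phi(\fp)=0$. Such a $\phi$
takes its values in $(0:_E\fp)\cong k(\fp)$, by (\ref{flat}). A
$p^{-1}$-linear map $R/\fp\to k(\fp)$ has a unique $p^{-1}$-linear extension
to $k(\fp)$, given by $a/s\mapsto\phi(as^{p-1})/s$. Hence
$(0:_{E^\flat}\fp)$ is isomorphic to the space $k(\fp)^\flat$ formed over the
field $k(\fp)$, and Lemma \ref{du.2} applies.
\end{proof}

\begin{disc}\label{du.4}
Let $I\neq0$ be an injective $R$-module. Fix a decomposition
$I=\bigoplus_\alpha E_\alpha$ with $E_\alpha=E_R(R/\fp_\alpha)$. Call a subset
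of $I$ {\em bounded\/} if it lies in a finite sum of submodules of the form
$(0:_{E_\alpha}\fp_\alpha^n)$. Finitely generated submodules of $I$ are
bounded.

Let $\Lambda_\alpha$ be the set of ordinals less than $\rho(k(\fp_\alpha))$,
and put
$$
\Lambda=\bigcup_\alpha\Lambda_\alpha,\qquad
X=(x_\lambda)_{\lambda\in\Lambda},\qquad
I_\lambda=\bigoplus_{\alpha\,:\,\lambda\in\Lambda_\alpha}E_\alpha\subseteq I.
$$
Note that $0\in\Lambda$ and $I_0=I$. Consider the $R$-modules
\begin{align*}
P&=\Big\{(z_\lambda)\in\prod_{\lambda\in\Lambda}I_\lambda\ \Big|\
\{z_\lambda:\lambda\in\Lambda\}\text{ is bounded}\Big\},\\
Q&=\{\phi\in I^\flat\mid\phi(R)\text{ is bounded}\}.
\end{align*}
We have $P=\bigoplus_\alpha\Gamma_{\fp_\alpha}(E_\alpha^{\Lambda_\alpha})$. By
(\ref{flat}), an ideal $\fa$ kills $\phi(R)$ if and only if its Frobenius
power $\fa^{[p]}$ kills $\phi$, and so
$Q=\bigoplus_\alpha\Gamma_{\fp_\alpha}(E_\alpha^\flat)$. By Lemma \ref{du.3},
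we may therefore fix an $R$-isomorphism
$$
\Psi:P\stackrel{\cong}{\lra}Q.
$$
\end{disc}

\begin{defs}\label{du.5}
Keep the notation of \ref{du.4}. A left $R[X,f]$-module $H$ is {\em tame\/} if
$(m(x_\lambda h))_{\lambda\in\Lambda}\in P$ for all $h\in H$ and
$m\in H^\vee$. A right $R[x,f]$-module $M$ is {\em tame\/} if $h(mRx)$ is
bounded for all $m\in M$ and $h\in M^\vee$. Here $mRx=\{mrx:r\in R\}$, which
is an $R$-submodule of $M$.
\end{defs}

We can now prove our main result.

\begin{thm}\label{main}
Let $R$ be any commutative Noetherian ring of characteristic $p$, let $I\ne0$
be any injective $R$-module, and let $X$ and $\Psi$ be as in\/ {\rm
\ref{du.4}}. Then $(-)^\vee$ induces inverse anti-equivalences $\D$ and $\D'$
between the category of tame $I$-reflexive left $R[X,f]$-modules and the
category of tame $I$-reflexive right $R[x,f]$-modules. The structures on $H$
and $\D(H)=H^\vee$ are related by
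\begin{equation}\label{pair}
(mrx)(h)=\Psi\big((m(x_\lambda h))_{\lambda\in\Lambda}\big)(r)
\quad\text{for all }m\in H^\vee,\ h\in H,\ r\in R.
\end{equation}
\end{thm}

\begin{proof}
By a {\em dual pair\/} $(M,H)$ we mean two $R$-modules with a bilinear map
$\langle\ ,\ \rangle:M\times H\to I$ that induces isomorphisms
$M\cong H^\vee$ and $H\cong M^\vee$. Both members of a dual pair are
$I$-reflexive. If $G$ is $I$-reflexive, then $(G^\vee,G)$ and $(G,G^\vee)$ are
dual pairs.

Fix a dual pair. For an $R$-module $W$, let $\mathcal B(W)$ be the set of
biadditive maps $B:M\times H\to W$ such that
$$
B(ma,h)=aB(m,h)\quad\text{and}\quad B(m,ah)=a^pB(m,h)\quad\text{for all }a\in R.
$$

A tame left $R[X,f]$-module structure on $H$ yields $B\in\mathcal B(P)$,
defined by $B(m,h)=(\langle m,x_\lambda h\rangle)_\lambda$. Conversely, let
$B\in\mathcal B(P)$. The map $m\mapsto B(m,h)_\lambda$ is $R$-linear, and so
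equals $\langle-,x_\lambda h\rangle$ for a unique element $x_\lambda h\in H$.
The maps $x_\lambda$ so defined are $p$-linear, and they make $H$ tame. Thus
tame left structures on $H$ correspond bijectively to elements of
$\mathcal B(P)$.

Next, given a tame right $R[x,f]$-module structure on $M$, define
$C(m,h)\in Q$ by $C(m,h)(r)=\langle mrx,h\rangle$. Then $C\in\mathcal B(Q)$,
by (\ref{flat}). Conversely, let $C\in\mathcal B(Q)$. By (\ref{flat}), the map
$h\mapsto C(m,h)(1)$ is $R$-linear, and so equals $\langle mx,-\rangle$ for a
unique element $mx\in M$. The map $x$ is additive, and
$$
\langle mrx,h\rangle=C(mr,h)(1)=C(m,h)(r).
$$
Taking $r=a^p$ shows that $ma^px=mxa$. We have therefore defined a tame right
structure that gives back $C$. Thus tame right structures on $M$ correspond
bijectively to elements of $\mathcal B(Q)$.

The bijection $B\mapsto C=\Psi\circ B$ now matches tame left structures on $H$
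with tame right structures on $M$. This defines $\D$ and $\D'$ on objects, and
(\ref{pair}) holds.

Let $(M,H)$ and $(M',H')$ be dual pairs with matched structures, given by
$B,C$ and $B',C'$. Let $u:H\to H'$ and $v:M'\to M$ be $R$-linear maps with
$\langle m',uh\rangle=\langle vm',h\rangle$ for all $m'$ and $h$. Then
\begin{align*}
B'(m',uh)_\lambda&=\langle m',x_\lambda u(h)\rangle,&
B(vm',h)_\lambda&=\langle m',u(x_\lambda h)\rangle,\\
C'(m',uh)(r)&=\langle v(m'rx),h\rangle,&
C(vm',h)(r)&=\langle v(m'r)x,h\rangle.
\end{align*}
Hence $u$ commutes with every $x_\lambda$ if and only if
$B'(m',uh)=B(vm',h)$ identically, and $v$ commutes with $x$ if and only if
$C'(m',uh)=C(vm',h)$ identically. These two conditions are equivalent, because
$\Psi$ is injective. So $\D$ and $\D'$ are functors.

Apply the same equivalence to the pairs $(H^\vee,H)$ and
$(H^\vee,H^{\vee\vee})$, with $u=\omega_H$ and $v$ the identity. It shows that
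$\omega_H:H\to\D'\D(H)$ is an isomorphism of left modules. In the same way
$\omega_M:M\to\D\D'(M)$ is an isomorphism of right modules. Both are natural.
\end{proof}

\begin{rmk}\label{du.7}
Suppose that $R$ is $F$-finite. Then $\Lambda=\{0\}$, $P=I$ and $Q=I^\flat$.
Every left module is tame, and so is every right module, because $mRx$ is
finitely generated. Formula (\ref{pair}) with $r=1$ is that of
\cite[Proposition 1.14]{SY}. Thus Theorem \ref{main} contains
\cite[Theorem 1.20]{SY}.

For general $R$, every left $R[x,f]$-module becomes a tame left
$R[X,f]$-module if $x_0$ acts as $x$ and the other $x_\lambda$ act as zero. So
$(-)^\vee$ always gives a fully faithful contravariant functor from
$I$-reflexive left $R[x,f]$-modules to $I$-reflexive right $R[x,f]$-modules.
\end{rmk}

\begin{cor}\label{du.8}
Let $(R,\fm,k)$ be complete, let $I=E=E_R(k)$, and let $X$ consist of
$\rho(k)$ indeterminates. Then $\D$ and $\D'$ are inverse anti-equivalences
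between
\begin{itemize}
\item[{\rm (i)}] Artinian left $R[X,f]$-modules and Noetherian right
$R[x,f]$-modules;
\item[{\rm (ii)}] Noetherian left $R[X,f]$-modules and Artinian right
$R[x,f]$-modules;
\item[{\rm (iii)}] $E$-reflexive left $R[X,f]$-modules in which each
$\sum_\lambda Rx_\lambda h$ is finitely generated over $R$, and $E$-reflexive
right $R[x,f]$-modules in which each $mRx$ is finitely generated over $R$.
\end{itemize}
\end{cor}

\begin{proof}
A submodule of $E$ is bounded if and only if it has finite length. Let $L$ be
a submodule of an $E$-reflexive $R$-module $G$. We claim that $L$ is finitely
generated if and only if $u(L)$ has finite length for all $u\in G^\vee$. One
direction is clear. For the other, $G$ is an extension of an Artinian module
by a Noetherian one \cite[Proposition 1.3]{Eno}, so there is a map $L\to E^s$,
with $s$ finite, whose kernel is finitely generated. Its components extend to
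$G$, so its image has finite length. This proves the claim. Thus the
conditions in (iii) are just tameness, and (iii) is Theorem \ref{main}.

Noetherian modules plainly satisfy these conditions. So do Artinian ones: if
$\fa=\fm^n$ kills $m$, then $\fa$ kills $mRx$, and if $\fa$ kills $h$, then
$\fa^{[p]}$ kills $\sum_\lambda Rx_\lambda h$. Parts (i) and (ii) now follow
from Matlis duality.
\end{proof}

\begin{ex}\label{du.9}
Let $k$ be a countable field with $[k:k^p]$ infinite, let $R=k[[t]]$, and let
$K=k((t))$. We show that there is no family $X$, of any size, for which all
$E$-reflexive left $R[X,f]$-modules and all $E$-reflexive right
$R[x,f]$-modules are related by an anti-equivalence that acts as $(-)^\vee$ on
underlying modules.

Suppose that there is one, and put $\fc=2^{\aleph_0}$. The $R$-modules $k$ and
$K$ are $E$-reflexive and self-dual, and they have $\aleph_0$ and $\fc$
automorphisms respectively. There are $\fc$ right structures on $k$, and hence
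$\fc$ isomorphism classes of them. The number $\aleph_0^{|X|}$ of left
structures on $k$ must therefore be $\fc$. The number of left structures on
$K$ is then $\fc^{|X|}=(\aleph_0^{|X|})^{\aleph_0}=\fc$.

Now choose $b_1,b_2,\ldots\in k$ linearly independent over $k^p$. Choose also
$\fc$ infinite subsets $S$ of $\N$, any two of which have finite intersection,
and put $g_S=\sum_{n\in S}b_nt^n$. Suppose that $\sum_{j=1}^sc_jg_{S_j}=0$,
with $c_j\in K^p$ and the $S_j$ distinct. Pick $n\in S_1$ lying in no other
$S_j$, and a $k^p$-linear map $k\to k^p$ that sends $b_n$ to $1$ and the other
$b_i$ to $0$. Applying this map to the coefficients gives $c_1t^n=0$. So the
$g_S$ are linearly independent over $K^p$. Hence $K$ has $2^\fc$ isomorphism
classes of right structures, a contradiction.
\end{ex}

\section{\sc Divisible submodules and their annihilators}

In order to cover Cartier algebras, we now allow operators of different
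degrees.

\begin{defs}\label{fi.1}
Let $Y$ be a set of non-commuting indeterminates. Give each $y\in Y$ a degree
$e(y)\geq1$, and put $q(y)=p^{e(y)}$. Define $\cA=R[Y,f]$ as before, but with
the relations $yr=r^{q(y)}y$. For a word $w$ of length $j$, we have
$wr=r^{q(w)}w$, where $q(w)\geq p^j$ is the product of the $q(y)$ over the
letters of $w$.

In this section, `right module' means a Noetherian right $\cA$-module, and
`submodule' means $\cA$-submodule. For a right module $M$, put
$MY^j=\sum_wMw$, where $w$ runs over the words of length $j$. We call $M$
{\em divisible\/} if $MY=M$, and {\em nilpotent\/} if $MY^j=0$ for some $j$.
An ideal of $R$ is {\em $M$-special\/} if it equals $\ann_R(M/N)$ for a
submodule $N$.

For each ideal $\fa$, the set $(0:_M\fa)$ is a submodule. Right modules
localize by the rule $(m/s)y=(ms^{q(y)-1}y)/s$, and the formation of $MY$
commutes with localization. The chain $M\supseteq MY\supseteq MY^2\supseteq
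\cdots$ is eventually stationary, for every Noetherian $R$, by
\cite[Proposition 2.13]{Bli} applied to the opposite ring of $\cA$. (For one
operator, see \cite[Lemma 13.1]{Gab} and \cite[Theorem 3.4]{SY}.) Its stable
value $\ul M$ is divisible.
\end{defs}

The next lemma collects standard facts; compare \cite{Bli} and \cite{Tav}.

\begin{lem}\label{fi.2}
Let $N$ be a submodule of a divisible right module $M$, and let
$\fb=\ann_R(M/N)$. Then $\fb$ is radical, $\fb=\ann_R(M/\ul N)$, and the
minimal primes of $\fb$ are $M$-special.
\end{lem}

\begin{proof}
For $a\in R$ and $j\in\N$, we have $Ma=\sum_wMa^{q(w)}w$, where $w$ runs over
the words of length $j$. So $a^{p^j}\in\fb$ implies that $Ma\subseteq NY^j$.
This gives the first two claims. If $\fp$ is a minimal prime of $\fb$, then
$(M/N)_\fp$ is a non-zero vector space over $k(\fp)$. The image of $M$ in it
is a quotient of $M$ with annihilator $\fp$.
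\end{proof}

For an $F$-finite local ring with a Frobenius splitting, K. Schwede and
K. Tucker \cite{ST} bounded the number of compatible primes of dimension $d$
by $\binom nd$, where $n$ is the embedding dimension. C. Huneke and
K.-i. Watanabe \cite{HW} showed that this follows from a bound on
multiplicities. We adapt their argument to modules. Multiplicity is denoted by
$\mathrm e(-)$; see \cite[\S14]{Mat}.

\begin{thm}\label{bound}
Let $(R,\fm,k)$ have embedding dimension $n$, and let $M$ be a divisible right
module generated over $R$ by $\mu$ elements. Then, for each $d$,
$$
\sum_\fp\mathrm e(R/\fp)\leq\mu\binom nd,
$$
where $\fp$ runs over the $M$-special primes with $\dim R/\fp=d$. In
particular, there are at most $2^n\mu$ prime ideals that are $M$-special.
\end{thm}

\begin{proof}
Let $\fp_i=\ann_R(M/N_i)$, for $1\leq i\leq s$, be distinct primes of
dimension $d$. The divisible module $T=M/\bigcap_iN_i$ has annihilator
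$\bigcap_i\fp_i$, and the associativity formula gives
$\sum_i\mathrm e(R/\fp_i)\leq\mathrm e(T)$. It suffices to prove that
$\mathrm e(T)\leq\mu\binom nd$. Factoring out $\ann_RT$, we may suppose that
$\dim R=d$.

We may also suppose that $k$ is infinite. Indeed, $T[t]$ is a divisible right
module over $R[t]$ if $(mt^j)y$ is defined to be $(my)t^{j/q(y)}$ when $q(y)$
divides $j$, and $0$ otherwise. We can then localize at $\fm[t]$, without
changing $n$, $d$, $\mu$ or the multiplicity.

Thus $\fm$ has a reduction $J$ generated by $d$ elements that form part of a
minimal generating set of $\fm$. Choose $c$ with $\fm^{c+j}\subseteq J^j$ for
all $j$. If $z\in\fm^{d+1}$ and $q>c$ is a power of $p$, then
$z^q\in J^{dq+1}\subseteq J^{[q]}$. Summing over the words of a length $j$
with $p^j>c$, we obtain
$$
Tz=\sum_wTz^{q(w)}w\subseteq\sum_wTJ^{[q(w)]}w\subseteq TJ.
$$
So $T/TJ$ is a module over $R/(J+\fm^{d+1})$. The maximal ideal of this ring
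is generated by $n-d$ elements, and so the ring has length at most
$\binom nd$. Therefore
$\mathrm e(T)=\mathrm e(J,T)\leq\ell(T/TJ)\leq\mu\binom nd$.
\end{proof}

\begin{rmk}\label{fi.4}
The bound is attained for every $\mu$ whenever $0<d<n$. Let $k$ be
algebraically closed, and let $R$ be the local ring of $k[t_1,\ldots,t_n]$ at
the origin. The standard monomial splitting of $f$ preserves each ideal
generated by a set of variables. Take $M$ to be the direct sum of $\mu$ copies
of $R$, equipped with the splittings that come from $\mu$ general systems of
linear coordinates.
\end{rmk}

The following lemma, about one operator of degree $1$, is due to O. Gabber
\cite[Section 13]{Gab} and Blickle--B\"ockle \cite[Section 4]{BB}. We include
a proof of the form that we need.

\begin{lem}\label{fi.5}
Let $B$ be an $F$-finite Noetherian domain, and let $L$ be a divisible
Noetherian right $B[x,f]$-module. Then some non-zero element of $B$ lies in
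every non-zero $L$-special ideal.
\end{lem}

\begin{proof}
Let $L_0$ be the largest nilpotent submodule of $L$. Since
$\ul{N+L_0}=\ul N$ for each submodule $N$, Lemma \ref{fi.2} allows us to
replace $L$ by $L/L_0$, which has no non-zero nilpotent submodule. The
$B$-linear map $\beta_L:L\to L^\flat$ given by $\beta_L(l)(b)=lbx$ is then
injective.

As $B$ is $F$-finite, $L^\flat$ is finitely generated and its formation
commutes with localization. By Lemma \ref{du.2}, it has the same rank as $L$.
Choose $0\neq g\in B$ such that $\beta_L$ becomes bijective over $B'=B[1/g]$
and $B'$ has a basis $u_1,\ldots,u_s$ over $(B')^p$.

Let $\fb=\ann_B(L/N)\neq0$, and put $T=(L/N)[1/g]$ and
$\fb'=\fb B'=\ann_{B'}T$. Over $B'$ the functor $(-)^\flat$ is exact, so
$\beta_T$ is surjective. Hence $\fb'$ kills $T^\flat$; that is, every
$p^{-1}$-linear map $B'\to T$ vanishes on $\fb'$. Let
$b=\sum_ib_i^pu_i\in\fb'$. The map that sends $u_i$ to an arbitrary
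$\theta\in T$, and the other $u_j$ to $0$, sends $b$ to $b_i\theta$. So each
$b_i$ lies in $\fb'$. Thus $\fb'=(\fb')^2$, and therefore $\fb'=B'$. Since
$\fb$ is radical, $g\in\fb$.
\end{proof}

The key step is to pass from one operator to an arbitrary family. We do so by
encoding the family as a single operator over a polynomial ring.

\begin{prop}\label{fi.6}
Suppose that $R$ is a domain that is semi-local or has $F$-finite quotient
field. Let $M$ be a non-zero divisible right module that is torsion-free over
$R$. Then some non-zero element of $R$ lies in every non-zero $M$-special
ideal.
\end{prop}

\begin{proof}
If $R$ is semi-local, then Theorem \ref{bound}, applied at each maximal ideal,
shows that there are only finitely many $M$-special primes. By Lemma
\ref{fi.2}, any non-zero element common to the non-zero ones will do. Suppose
now that the quotient field $K$ of $R$ is $F$-finite.

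{\em Step 1: $R$ is $F$-finite.} Here we follow R. Datta and K. E. Smith
\cite{DS}. Choose $m\in M$, $y\in Y$ and $h\in\Hom_R(M,R)$ with $h(my)\neq0$,
and put $q=q(y)$. Then $\phi(r)=h(mry)$ defines a non-zero $p^{-e(y)}$-linear
map $R\to R$, which extends to $K$. Let $b_1,\ldots,b_l\in R$ be a basis of
$K$ over $K^q$. If $\phi(rb_i)=0$ for all $i$, then $\phi(rK)=0$, so that
$r=0$. Hence $r\mapsto(\phi(rb_i)^q)_i$ embeds $R$ in a free $R^q$-module of
rank $l$, and $R$ is $F$-finite.

{\em Step 2: reduction to finitely many operators of degree $1$.} Since $M$ is
Noetherian, there are $y_1,\ldots,y_s\in Y$ with $M=\sum_iMy_i$. Put
$e_i=e(y_i)$ and $e=\max_ie_i$. Let $M^{(j)}$ be $M$ with $r\in R$ acting as
$r^{p^j}$. By Step 1, the $R$-module $M'=\bigoplus_{j=0}^{e-1}M^{(j)}$ is
finitely generated. Define operators $z_0,\ldots,z_s$ on it by
\begin{align*}
(m_0,\ldots,m_{e-1})z_0&=(0,m_0,\ldots,m_{e-2}),\\
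(m_0,\ldots,m_{e-1})z_i&=(m_{e_i-1}y_i,0,\ldots,0)\qquad(1\leq i\leq s).
\end{align*}
These are $p^{-1}$-linear, because the identity map $M^{(j)}\to M^{(j+1)}$ and
the map $y_i:M^{(e_i-1)}\to M^{(0)}$ are. Also $M'=\sum_{i=0}^sM'z_i$. If $N$
is a submodule of $M$, then $N'=\bigoplus_jN^{(j)}$ is stable under every
$z_i$, and $\ann_R(M'/N')=\ann_R(M/N)$.

{\em Step 3: reduction to one operator.} Let $B=R[t_0,\ldots,t_s]$, an
$F$-finite domain, and let $L=M'\otimes_RB$. For $m\in M'$ and a monomial $u$
in the $t_i$, put
$$
(mu)x=\begin{cases}(mz_i)v&\text{if $u=t_iv^p$ for some $i$ and some monomial $v$,}\\
0&\text{otherwise.}\end{cases}
$$
In the first case $i$ and $v$ are determined by $u$. Which case occurs, and
the value of $i$, depend only on the exponents of $u$ modulo $p$. It follows
that $x$ extends additively to a map that is $p^{-1}$-linear over $B$.
Moreover $Lx=L$, because $M'=\sum_iM'z_i$. Let $0\ne g\in B$ be the element
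that Lemma \ref{fi.5} provides for $L$.

Now let $N$ be a submodule of $M$ with $\fb=\ann_R(M/N)\neq0$. Then
$N'\otimes_RB$ is a $B[x,f]$-submodule of $L$, and the quotient has
annihilator $\fb B$. Hence $g\in\fb B$. Any one non-zero coefficient of $g$
therefore lies in all such ideals $\fb$.
\end{proof}

We shall count submodules by counting homomorphisms, as M. Hochster
\cite[Section 5]{Hoc} did for $F$-modules and Blickle and B\"ockle did for
Theorem \ref{in.2}. The next result needs no hypothesis on $R$.

\begin{prop}\label{fi.7}
Let $N$ and $S$ be right modules, with $S$ simple and $SY\neq0$. Then
$\Hom_\cA(N,S)$ is a finite set.
\end{prop}

\begin{proof}
For each $a\in R$, the submodule $(0:_Sa)$ is $0$ or $S$. So $\fp=\ann_RS$ is
prime, and $S$ embeds in $V=S_\fp$, a finite-dimensional vector space over
$K=k(\fp)$. Hence $G=\Hom_\cA(N,S)$ embeds in the finite-dimensional $K$-space
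$\Hom_{R_\fp}(N_\fp,V)$, and its elements still commute with each $y\in Y$
after localization. Choose $\phi_1,\ldots,\phi_r\in G$ forming a basis of the
$K$-span of $G$. For $b\in K^r$, write $\phi_b=\sum_ib_i\phi_i$.

For $y\in Y$, put
$$
W_y=\{b\in K^r\mid\phi_b(N_\fp)y=0\}.
$$
This is a $K$-subspace of $K^r$, because each $\phi_b(N_\fp)$ is a
$K$-subspace of $V$. If $b$ lies in every $W_y$, then $\phi_b(N_\fp)\cap S$ is
a submodule of $S$ killed by $Y$. It must be zero, so that $\phi_b=0$ and
$b=0$. Thus $\bigcap_yW_y=0$. We can therefore find linearly independent
linear forms $\ell_1,\ldots,\ell_r$ on $K^r$, and $y_1,\ldots,y_r\in Y$ (not
necessarily distinct), with $\ell_j(W_{y_j})=0$.

Suppose that $\phi_b\in G$. For $n\in N_\fp$ and $y\in Y$, we have
$$
\phi_b(n)y=\phi_b(ny)=\sum_i(\phi_i(n)y)b_i=\Big(\sum_i\phi_i(n)b_i^{q(y)}\Big)y.
$$
Hence $(b_i^{q(y)}-b_i)_i\in W_y$. So $b$ satisfies the $r$ polynomial
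equations
$$
\ell_j\big(b_1^{q(y_j)}-b_1,\ldots,b_r^{q(y_j)}-b_r\big)=0\qquad(1\leq j\leq r).
$$
Their Jacobian matrix is the negative of the matrix of the $\ell_j$, and so is
constant and invertible. They therefore have only finitely many solutions.
\end{proof}

\begin{thm}\label{fin}
Suppose that, for each prime ideal $\fp$ of $R$, the ring $R/\fp$ is
semi-local or the field $k(\fp)$ is $F$-finite. (This holds if $R$ is
semi-local or $F$-finite.) Then, for every $Y$, a Noetherian right
$R[Y,f]$-module has only finitely many divisible submodules.
\end{thm}

\begin{proof}
Suppose not. By Noetherian induction, there is a counterexample $M$ such that
$M/L$ has only finitely many divisible submodules for each submodule $L\neq0$.

If $L$ is nilpotent and $N$ is divisible, then $N=\ul{N+L}$, so the map
$N\mapsto(N+L)/L$ is injective on divisible submodules. Hence $M$ has no
non-zero nilpotent submodule.

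We show next that $M$ has a simple submodule. Let $\fp$ be maximal in
$\Ass_RM$, so that $(0:_M\fp)$ is non-zero and torsion-free over $R/\fp$.
Among its non-zero submodules choose one, $L$, of least rank. Since
$\ul L\neq0$, we may suppose that $L$ is divisible. For each non-zero
submodule $N$ of $L$, the quotient $L/N$ is torsion over $R/\fp$. By
Proposition \ref{fi.6}, applied over $R/\fp$, there is $c\in R\setminus\fp$
such that all these $N$ contain $Lc$, which is non-zero. Their intersection
$S$ is therefore simple. It is not nilpotent, so $SY\neq0$.

As $N$ runs over the divisible submodules of $M$, the sum $T=N+S$ takes only
finitely many values, because $T/S$ is a divisible submodule of $M/S$. For a
given $T$, either $N=T$, or $T=N\oplus S$ and $N$ is the kernel of an element
of $\Hom_\cA(T,S)$. By Proposition \ref{fi.7}, there are only finitely many
such $N$. This is a contradiction.
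\end{proof}

\section{\sc Applications}

We keep the notation $\cA=R[Y,f]$. For an $R$-submodule $G$ of a left
$\cA$-module $H$, put $(G:_HY)=\{h\in H\mid yh\in G\text{ for all }y\in Y\}$.
Call $H$ {\em $Y$-torsion-free\/} if $(0:_HY)=0$. The following lemma lets us
carry the results of \S2 over to left modules.

\begin{lem}\label{ap.1}
Let $(R,\fm,k)$ be complete, let $I=E=E_R(k)$, and let $H$ be an Artinian left
$\cA$-module. Then $M=H^\vee$ is a right $\cA$-module, functorially in $H$.
The map $G\mapsto G^\perp=\{m\in M\mid m(G)=0\}$ is a bijection from the
$\cA$-submodules of $H$ to those of $M$, and $H/G$ is $Y$-torsion-free if and
only if $G^\perp$ is divisible.
\end{lem}

\begin{proof}
For $z\in E$, let $\iota(z)\in P$ have $z$ in position $0$ and zeros
elsewhere. Put $\sigma(z)=\Psi(\iota(z))(1)$, so that
$\sigma(rz)=\Psi(\iota(z))(r)$. Then $\sigma:E\to E$ is $p^{-1}$-linear. As
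$\Psi$ is injective, $\sigma$ takes non-zero $R$-submodules of $E$ to non-zero
$R$-submodules, and hence so do its powers. The formula
$$
(my)(h)=\sigma^{e(y)}(m(yh))
$$
defines a functorial right $\cA$-module structure on $M$.

By Matlis duality, $G\mapsto G^\perp$ is an order-reversing bijection on
$R$-submodules. An element $h\in H$ is killed by $G^\perp y$ if and only if
the $R$-submodule $\{m(yh):m\in G^\perp\}$ of $E$ is zero, that is, if and
only if $yh\in G$. Hence $G^\perp Y=(G:_HY)^\perp$. The remaining claims
follow, since $G$ is an $\cA$-submodule exactly when $G\subseteq(G:_HY)$, and
equality holds exactly when, in addition, $H/G$ is $Y$-torsion-free.
\end{proof}

Our first application determines how many indeterminates can be used in
Corollary \ref{du.8}(i). Recall that a complete local ring is $F$-finite if
and only if its residue field is. The theorem shows, in particular, that the
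conclusion of \cite[Corollary 1.21(i)]{SY} characterizes $F$-finiteness among
complete local rings.

\begin{thm}\label{ap.2}
Let $(R,\fm,k)$ be complete and not $F$-finite, and let
$X=(x_\lambda)_{\lambda\in\Lambda}$ be any family of indeterminates of degree
$1$. The categories of Artinian left $R[X,f]$-modules and of Noetherian right
$R[x,f]$-modules are anti-equivalent, as abstract categories, if and only if
$\Lambda$ is infinite and $|k|^{|\Lambda|}=|k|^{[k:k^p]}$.
\end{thm}

\begin{proof}
By the proof of Lemma \ref{du.2}, the stated condition means that
$k^\Lambda\cong k^\flat$. It is sufficient, because no other property of the
size of $\Lambda$ was used in proving Corollary \ref{du.8}.

Conversely, let $\Phi$ be an anti-equivalence from the right modules to the
left modules. Both categories are Abelian, so $\Phi$ is additive and exact.
Let $Z$ and $Z'$ be the right and the left module obtained from $k$ by letting
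all indeterminates act as zero. Then $U=\Phi(Z)$ is simple, and its
endomorphism ring is isomorphic to the infinite field $k$. Suppose that
$(0:_UX)=0$. Then Lemma \ref{ap.1} makes $U^\vee$ a simple divisible right
$R[X,f]$-module with infinitely many endomorphisms, contrary to Proposition
\ref{fi.7}. So $(0:_UX)=U$, and $U\cong Z'$.

Thus $\Phi$ induces an isomorphism of groups of extensions
$\Ext^1(Z,Z)\to\Ext^1(Z',Z')$. Let $k$ act on the first group by pull-back and
on the second by push-out. The isomorphism is semilinear with respect to an
automorphism of $k$, and so the two dimensions agree.

A self-extension of $Z$ is an exact sequence
$0\to k\stackrel{i}{\to}T\stackrel{\pi}{\to}k\to0$ of $R$-modules together
with an operator $i\circ\phi\circ\pi$, where $\phi\in k^\flat$ is arbitrary.
Pull-back along $c\in k$ replaces $\phi$ by $z\mapsto\phi(cz)$. So
$\Ext^1(Z,Z)\cong\Ext^1_R(k,k)\oplus k^\flat$.

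For $Z'$ we have instead the operators $i\circ\phi_\lambda\circ\pi$, where
$\phi_\lambda(z)=c_\lambda z^p$ and $(c_\lambda)\in k^\Lambda$ is arbitrary.
Push-out along $c$ multiplies each $c_\lambda$ by $c$. So
$\Ext^1(Z',Z')\cong\Ext^1_R(k,k)\oplus k^\Lambda$. Since $\Ext^1_R(k,k)$ is
finite-dimensional, $k^\flat\cong k^\Lambda$.
\end{proof}

We turn to test modules. A {\em Cartier algebra\/} \cite{Bli} is a graded ring
$\cC=\bigoplus_{e\geq0}\cC_e$ with a surjective homomorphism $R\to\cC_0$, such
that $r\kappa=\kappa r^{p^e}$ for all $r\in R$ and $\kappa\in\cC_e$. Put
$\cC_+=\bigoplus_{e>0}\cC_e$. Take one indeterminate $y\in Y$ of degree $e$
for each element of $\cC_e$, for each $e>0$. A left $\cC$-module $M$ then
becomes a right $\cA$-module with the same submodules, and $\cC_+N=NY$ for
each submodule $N$.

Suppose that $M$ is Noetherian. Its {\em test module\/} in the sense of
\cite[Definition 3.1]{Bli} is the smallest submodule $N$, if there is one,
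such that $N_\fp=\ul M_\fp$ for all minimal primes $\fp$ of the support of
$\ul M$. In \cite[Definition 1.10]{BS} one requires instead that
$\Gamma_\fp(M_\fp)/\Gamma_\fp(N_\fp)$ be nilpotent for all associated primes
$\fp$ of $M$.

\begin{cor}\label{ap.3}
Let $R$ be as in Theorem\/ {\rm \ref{fin}}, let $\cC$ be a Cartier algebra
over $R$, and let $M$ be a $\cC$-module that is finitely generated over $R$.
Then $M$ has only finitely many submodules $N$ with $\cC_+N=N$, and the test
module of $M$ exists in both of the above senses.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{fin}. Suppose that a divisible submodule
$D(\fp)$ of $M_\fp$ is given for each $\fp$ in some set of primes. Let
$\mathcal N$ be the set of submodules $N$ of $M$ with $N_\fp\supseteq D(\fp)$
for all these $\fp$. Then $\mathcal N$ contains $M$, and it is closed under
finite intersections and under $N\mapsto\ul N$. The intersection of its
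finitely many divisible members is therefore its smallest member.

For the first definition, take $D(\fp)=\ul M_\fp$; the smallest member of
$\mathcal N$ lies in $\ul M$, so the required equalities hold. For the second,
take $D(\fp)=\ul{\Gamma_\fp(M_\fp)}$.
\end{proof}

For a single Frobenius action, part (i) of the next theorem goes back to work
of Lyubeznik \cite[Theorem 4.7]{Lyu} and Hochster \cite{Hoc}; see also
\cite{EH}. Again for a single action, the finiteness in part (ii), without a
bound, is due to Sharp \cite[Corollary 3.11]{Sha} and to F. Enescu and
Hochster \cite[Theorem 3.6]{EH}.

\begin{thm}\label{ap.4}
Let $R$ and $Y$ be arbitrary, and let $H$ be an Artinian left
$R[Y,f]$-module.
\begin{itemize}
\item[{\rm (i)}] There are only finitely many submodules $G$ of $H$ for which
$H/G$ is $Y$-torsion-free.
\item[{\rm (ii)}] Suppose that $R$ is local of embedding dimension $n$, and
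that $H$ is $Y$-torsion-free with socle of dimension $\mu$. Then at most
$2^n\mu$ prime ideals of $R$ are annihilators of submodules of $H$.
\end{itemize}
\end{thm}

\begin{proof}
The module $H$ is the direct sum of finitely many submodules $\Gamma_\fm(H)$,
with $\fm$ maximal, and each submodule of $H$ decomposes accordingly. Each
$\Gamma_\fm(H)$ is an Artinian module, with the same submodules, over the
completion of $R_\fm$, and each $y$ remains $p^{e(y)}$-linear over that ring.
So (i) follows from Lemma \ref{ap.1} and Theorem \ref{fin}.

In (ii), the dual $M$ of $H$ over the completion $\widehat R$ is divisible and
has $\mu$ generators. For a submodule $G$, the ideal
$\ann_{\widehat R}G=\ann_{\widehat R}(M/G^\perp)$ is a finite intersection of
$M$-special primes, by Lemma \ref{fi.2}. If $\ann_RG$ is prime, then it is the
contraction of one of them. Now apply Theorem \ref{bound}.
\end{proof}

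Lastly, we settle \cite[Question 3.6]{SY} for algebras of finite type over a
field. For such algebras, the hypothesis of Theorem \ref{fin} turns out to be
necessary. The {\em graded annihilator\/} of a right $R[x,f]$-module $T$ is
$\bigoplus_{j\geq0}\fb_jx^j$, where $\fb_j=\{r\in R\mid Trx^j=0\}$. If $T$ is
divisible and $r\in\fb_j$, then $Tr=Tr^{p^j}x^j=0$; so in that case
$\fb_j=\ann_RT$ for every $j$. The idea of using a monomial splitting in
infinitely many variables, in the proof below, appears in Tavanfar's example
\cite{Tav}.

\begin{thm}\label{ap.5}
Let $R\neq0$ be an algebra of finite type over a field $K$ of characteristic
$p$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $K$ is $F$-finite or $\dim R=0$;
\item[{\rm (ii)}] for every $Y$, each Noetherian right $R[Y,f]$-module has
only finitely many divisible submodules;
\item[{\rm (iii)}] for each divisible Noetherian right $R[x,f]$-module, the
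set of graded annihilators of its homomorphic images is finite.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{fin} shows that (i) implies (ii). Lemma \ref{fi.2} and the
preceding paragraph show that (ii) implies (iii).

Suppose that (i) fails. Let $\Theta$ be a $p$-basis of $K$; it is infinite.
Put $B=K[t]$, and $u_b=t-b$ for $b\in\Theta$. For a finite subset $\Theta_0$
of $\Theta$, the ring $B^p[t,\Theta_0]$ is free of rank $p^{|\Theta_0|+1}$
over $B^p$. It is spanned by the monomials in $t$ and the $u_b$
$(b\in\Theta_0)$ with all exponents less than $p$, and so these form a basis.
Hence the monomials of this kind in $t$ and all the $u_b$ form a basis of $B$
over $B^p$.

For $g\in B$, let $gx$ be the $p$th root of the coefficient of $1$ in $g$.
This makes $B$ a right $B[x,f]$-module, and $Bx=B$. The product of $u_b$ with
a basis monomial is either a basis monomial other than $1$, or $u_b^p$ times a
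basis monomial. Therefore $(u_bB)x\subseteq u_bB$.

The ring $R$ has a quotient $A$ that is a one-dimensional domain. By Noether
normalization, we may regard $A$ as a finite extension of $B$. The finitely
generated $A$-module $M=\Hom_B(A,B)$ becomes a right $R[x,f]$-module under the
rule $(\theta x)(a)=\theta(a^p)x$, and each $Mu_b=\Hom_B(A,u_bB)$ is a
submodule. The map $\varepsilon:M\to B$ given by $\theta\mapsto\theta(1)$
commutes with $x$. It is surjective, because $A/B$ is torsion-free, and hence
free, over the principal ideal domain $B$. Thus $\varepsilon(\ul M)=B$,
whereas $\varepsilon(Mu_b)=u_bB$.

Consequently $\ul M/(\ul M\cap Mu_b)$ is a non-zero homomorphic image of the
divisible module $\ul M$, and it is killed by $u_b$. Since $u_b-u_{b'}$ is a
unit when $b\neq b'$, these images have pairwise distinct annihilators. So
(iii) fails.
\end{proof}

Theorem \ref{ap.5} shows that, for algebras of finite type over a field,
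finiteness for one operator is equivalent to finiteness for all families. Our
reduction in Proposition \ref{fi.6} changes the ring, and so it leaves the
following open.

\begin{qu}
Suppose that every Noetherian right $R[x,f]$-module has only finitely many
divisible submodules. Does the same hold for Noetherian right
$R[Y,f]$-modules, for every $Y$?
\end{qu}

\end{document}
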